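\documentclass[11pt,a4paper]{article}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\scE{\mathscr{E}}
\newcommand\scM{\mathscr{M}}
\newcommand\scI{\mathscr{I}}
\newcommand\scN{\mathscr{N}}
\newcommand\rmd{\mathrm{d}}
\newcommand\rmi{\mathrm{i}}
\newcommand\vx{\boldsymbol{x}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\re{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
\LARGE\textbf{Principal Darboux points and generic integrable homogeneous potentials with any number of degrees of freedom}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent\textbf{Abstract.}
We study complex Hamiltonian systems with $n$ degrees of freedom and a homogeneous polynomial potential $V$ of degree $k>2$. Przybylska proved that if $V$ is generic and integrable, then the eigenvalues of its Hessian at the Darboux points lie in a finite set $\scI_{n,k}$. Her theorem gives neither this set in closed form nor the potentials.

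Under the same genericity assumption we determine both, for all $n$ and all $k\geq6$. The potential is integrable if and only if it is an orthogonal sum of monomials $cx^k$ and of planar potentials separable in parabolic coordinates. The smallest possible $\scI_{n,k}$ is $\{0,\frac{k-1}{2k},k-1,k+2\}$, independently of $n\geq 2$.

The main step holds for every $k>2$: a generic integrable potential has a Darboux point at which all non-trivial eigenvalues are smaller than one. Thus Liouville integrability forces a principal balance in the sense of the Painlev\'e analysis.\par}

\section{Introduction}

Let $\ip{\cdot}{\cdot}$ be the standard bilinear form on $\C^n$, and let
\begin{equation}\label{eq:ham}
H=\tfrac12\ip pp+V(q),\qquad (q,p)\in\C^{2n},
\end{equation}
where $V$ is a complex homogeneous polynomial of degree $k>2$. We call $V$ \emph{integrable} if the system has $n$ functionally independent commuting first integrals meromorphic on $\C^{2n}$. The programme proposed in \cite{P1} is to list all integrable potentials.

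A non-zero vector $d$, considered up to a factor, is a \emph{Darboux point} if $V'(d)$ is a multiple of $d$. It is \emph{proper} if $V'(d)\neq0$, and then we normalise it by $V'(d)=d$. The Hessian $V''(d)$ has the trivial eigenvalue $\lambda_n=k-1$, with eigenvector $d$. Its other eigenvalues $\lambda_1,\dots,\lambda_{n-1}$ are called non-trivial. They are restricted by the following theorem of \cite{MR}; for non-diagonalisable Hessians see \cite{DM}.

\begin{theorem}[Morales-Ruiz, Ramis]\label{thm:MR}
If $V$ is integrable, then at each proper Darboux point all $\lambda_i$ belong to the set $\scM_k$ formed by the numbers
\[
j+\tfrac k2j(j-1),\qquad \tfrac{k-1}{2k}+\tfrac k2j(j+1),\qquad j\in\Z,
\]
and, for $k\leq5$, by the additional numbers
\[
\begin{array}{ll}
k=3:& -\frac1{24}+\bigl\{\frac16(1+3j)^2,\ \frac3{32}(1+4j)^2,\ \frac3{50}(1+5j)^2,\ \frac3{50}(2+5j)^2\bigr\},\\[3pt]
k=4:& -\frac18+\frac29(1+3j)^2,\\[3pt]
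k=5:& -\frac9{40}+\bigl\{\frac5{18}(1+3j)^2,\ \frac1{10}(2+5j)^2\bigr\}.
\end{array}
\]
\end{theorem}

All these numbers are non-negative. For $k\geq6$ the only ones smaller than $1$ are $0$ and $\frac{k-1}{2k}$.

As in \cite{P1}, a potential is \emph{generic} if all its Darboux points are proper and simple. Equivalently, $V'$ vanishes only at the origin and $1$ is never an eigenvalue of $V''(d)$. Such a potential has finitely many Darboux points. Przybylska \cite{P0,P1} found universal relations between the eigenvalues at different Darboux points, and deduced that for generic integrable potentials $\scM_k$ can be replaced by a finite subset $\scI_{n,k}$.

To find this subset one has to solve a Diophantine equation whose number of unknowns grows exponentially with $n$. Already for $n=k=3$ the computer search in \cite{P1} had to be truncated. Moreover, a solution of this equation need not come from an integrable potential.

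Other work treats non-generic cubics in three variables \cite{P2}, planar potentials of low degree \cite{MP}, planar potentials with an integral of degree at most four in the momenta \cite{NY}, and planar rational potentials \cite{SP,BCS}. Combot \cite{C} classified the integrable planar potentials of degree $-1$ which have a Darboux point with a small eigenvalue. We know of no published classification of generic complex potentials for any pair $n\geq3$, $k\geq4$.

Our aim is to prove the following statement.

\medskip\noindent
\textit{For $k\geq6$ and every $n$, the generic integrable potentials are exactly the orthogonal sums of one-dimensional potentials and of planar parabolic potentials.}
\medskip

The proof has a global part and a local part. The global part produces a Darboux point with all non-trivial eigenvalues smaller than $1$. For a real potential one takes an extremum on the unit sphere, as in \cite{C}. For $n=2$ one uses the relation $\sum_d(\lambda(d)-1)^{-1}=-1$ of \cite{MP}. Neither argument applies to complex potentials with $n\geq3$. We show instead that without such a point a typical complex trajectory would have exponential growth, whereas integrability allows only polynomial growth. The use of growth of leaves goes back to Plante \cite{Pl} and, for holomorphic foliations, to Camacho, Lins Neto and Sad \cite{CLS}.

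The local part shows that this Darboux point splits off a summand of $V$. Here we follow Combot's strategy \cite{C} of proving uniqueness by means of the higher order obstructions of Morales-Ruiz, Ramis and Sim\'o \cite{MRS}. In several complex variables the lowest order obstructions can vanish on non-zero tensors built from isotropic vectors. We exclude these by choosing an optimal grading, an idea borrowed from instability theory \cite{K}.

\section{Darboux points}

\subsection{Principal Darboux points and balances}\label{ssec:bal}

We call a proper Darboux point \emph{principal} if all its non-trivial eigenvalues are real and smaller than $1$.

Let $X$ be the Hamiltonian vector field of \eqref{eq:ham}. The group $\C^\star$ acts on points $\vx=(q,p)$ by $s\cdot\vx=(s^2q,s^kp)$. Its generator $\scE$ satisfies
\[
[\scE,X]=(k-2)X,\qquad \scE H=2kH .
\]
In this subsection $V$ is generic, and all eigenvalues at its Darboux points are real and non-negative. In particular, $X$ vanishes only at the origin.

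A \emph{balance} is a point $\zeta\neq0$ with $X(\zeta)=\scE(\zeta)$. Thus $\zeta=(\kappa d,2\kappa d)$, where $d$ is a Darboux point and $\kappa^{k-2}=-2k$. There are finitely many balances, and $H$ vanishes at them. Outside the origin, $X$ and $\scE$ are parallel exactly on the $\C^\star$-orbits of the balances.

For each balance choose a linear form $\ell$ with $\ell(\kappa d)=1$, and put
\[
S_\zeta=\{\ell(q)=1\},\qquad D=\frac2{\ell(p)}X-\scE .
\]
The field $D$ is tangent to $S_\zeta$ and vanishes at $\zeta$. If we write $\vx=\varepsilon^{-1}\cdot\xi$ with $\xi\in S_\zeta$ close to $\zeta$, then Hamilton's equations become, after a change of time,
\begin{equation}\label{eq:blow}
\xi'=D(\xi),\qquad \varepsilon'=-\varepsilon,\qquad\text{and}\qquad H(\xi)=\varepsilon^{2k}H(\vx).
\end{equation}

\begin{lemma}\label{lem:bal}
The linear part of $X-\scE$ at $\zeta$ has real eigenvalues, and $\zeta$ is a hyperbolic equilibrium of $D$ on $S_\zeta$. Let $W_\zeta\subset S_\zeta$ be its local stable manifold. Let $\scN$ be the set of points whose complex trajectory meets $\C^\star\cdot W_\zeta$ for a balance $\zeta$ of some non-principal Darboux point. Then $\scN$ has Lebesgue measure zero.
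\end{lemma}

\begin{proof}
The linear part of $X-\scE$ is
\[
(\delta q,\delta p)\mapsto(\delta p-2\delta q,\ 2kV''(d)\delta q-k\delta p).
\]
Its eigenvalues are the roots $\mu$ of
\[
(\mu+2)(\mu+k)=2k\lambda_i,\qquad i=1,\dots,n .
\]
They are real because $\lambda_i\geq0$, and non-zero because $\lambda_i\neq1$. The vector $\scE(\zeta)$ is an eigenvector with $\mu=k-2$, and it is transversal to $S_\zeta$. Modulo this vector, the linear parts of $D$ and $X-\scE$ agree. Hence the eigenvalues of $D$ on $S_\zeta$ are the remaining $2n-1$ roots.

A non-trivial eigenvalue $\lambda_i>1$ gives a positive root. In that case $\C^\star\cdot W_\zeta$ is an immersed complex submanifold of positive codimension, tangent to $X$. A trajectory which meets it also does so along a polygonal time path with vertices in $\mathbb Q+\rmi\mathbb Q$. So $\scN$ is covered by countably many preimages of null sets under local biholomorphisms.
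\end{proof}

\subsection{Parabolic potentials and orthogonal sums}

For $x\in\C$ and $y\in\C^r$, $r\geq0$, put
\begin{equation}\label{eq:P}
P_k(x,y)=\sum_{i=0}^{[k/2]}4^{-i}\binom{k-i}{i}x^{k-2i}\ip yy^i .
\end{equation}
For $r=0$ this is $x^k$. For $r=1$ it is the potential of \cite{RDG}, which separates in parabolic coordinates. The following facts are known, see \cite{RDG,GDRH,P1}. We include the short verification.

\begin{lemma}\label{lem:par}
Let $c\neq0$. The potential $cP_k$ is integrable for every $r$. It is generic if and only if $r\leq1$. For $r=1$ its non-trivial eigenvalue is $\frac{k-1}{2k}$ at the Darboux point $y=0$, and $k+2$ at the other ones.
\end{lemma}

\begin{proof}
Comparison of coefficients shows that $G=\frac12\ip yyP_{k-1}$ satisfies
\begin{equation}\label{eq:G}
\partial_xG=\ip y{\nabla_yP_k},\qquad \nabla_yG=(\partial_xP_k)\,y-2x\nabla_yP_k .
\end{equation}
Hence $K=p_x\ip y{p_y}-x\ip{p_y}{p_y}+cG$ is a first integral. The functions $H$, $K$ and $\sum_{i<j\leq m}(y_ip_{y_j}-y_jp_{y_i})^2$, $2\leq m\leq r$, commute. For $r\geq1$ they are independent, because their parts quadratic in the momenta are.

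If $r\geq2$, then $x=0$, $\ip yy=0$ gives improper Darboux points. Let $r=1$. Then $P_k=(\rmi y/2)^k\,\mathrm U_k(x/\rmi y)$, where $\mathrm U_k$ is the Chebyshev polynomial of the second kind. So $P_k$ is square-free and has no improper Darboux points. The eigenvalue at $y=0$ is read from \eqref{eq:P}. By \eqref{eq:G}, $V=cP_k$ satisfies
\[
y(V_{xx}-V_{yy})-2xV_{xy}-3V_y=0 .
\]
At a Darboux point $V_y=y$ and $xV_{xy}+yV_{yy}=(k-1)y$. For $y\neq0$ this gives $V_{xx}+V_{yy}=2k+1$, so the non-trivial eigenvalue is $k+2$.
\end{proof}

An \emph{orthogonal sum} $V_1\oplus V_2$ is a potential $V_1(q')+V_2(q'')$, where $(q',q'')$ are orthonormal coordinates. The solutions of $V'(d)=d$ are the pairs of solutions, possibly zero, for the summands, and the Hessian is block diagonal. Hence a sum is generic if and only if both summands are. A sum of integrable potentials is integrable.

\section{Basic theorems}

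\subsection{Formulation}

Our first theorem is valid in all degrees.

\begin{theorem}\label{thm:A}
Every generic integrable potential of degree $k>2$ has a principal Darboux point.
\end{theorem}

The second one needs neither genericity nor diagonalisability of the Hessian.

\begin{theorem}\label{thm:B}
Let $V$ be integrable, of degree $k\geq5$. Let $d$ be a proper Darboux point whose non-trivial eigenvalues belong to $\{0,\frac{k-1}{2k}\}$. Then, in suitable orthonormal coordinates,
\[
V=cP_k(x,y)+W(z),\qquad c\neq0 .
\]
The $x$-axis is $\C d$. The spaces of $y$ and $z$ are the generalised eigenspaces of $V''(d)$ for $\frac{k-1}{2k}$ and $0$, respectively.
\end{theorem}

Together they lead to the classification.

\begin{theorem}\label{thm:C}
Let $k\geq6$ and $n\geq2$. A potential of degree $k$ is generic and integrable if and only if a complex orthogonal transformation brings it to the form
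\begin{equation}\label{eq:class}
V=\sum_{j=1}^mc_jP_k(q_{2j-1},q_{2j})+\sum_{j=2m+1}^nc_j\,q_j^k,\qquad 0\leq m\leq \frac n2,
\end{equation}
with all coefficients $c_j\in\C^\star$. Consequently, the set of eigenvalues which occur at Darboux points of generic integrable potentials is exactly
\[
\Bigl\{0,\ \frac{k-1}{2k},\ k-1,\ k+2\Bigr\}.
\]
\end{theorem}

\subsection{Orbit closures, logarithmic forms and definable sets}

The first integrals of an integrable potential can be taken rational. Indeed, apply Ziglin's lemma \cite{Z} at the origin, after the substitution $q_i=Q_i^2$, $p_i=\Pi_i^k$. It gives $n$ polynomials in the first integrals whose parts of lowest weight are algebraically independent rational functions. The bracket and $H$ are weight-homogeneous, so these parts commute with each other and with $H$. We may take $H$ as one of the $n$ integrals.

We need a weaker property which passes to summands. Let $\Omega$ be the symplectic form, and let $O(\vx)$ be the Zariski closure of the trajectory of $\vx$. It is irreducible. We say that $V$ has \emph{property} (I) if, for almost every $\vx$, the form $\Omega$ vanishes on the smooth part of $O(\vx)$. An integrable potential has property (I), because regular levels of its rational first integrals are Lagrangian.

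\begin{lemma}\label{lem:sum}
If $V_1\oplus V_2$ and $V_1$ have property \textup{(I)}, then so does $V_2$.
\end{lemma}

\begin{proof}
The projections of $O(\vx_1,\vx_2)$ to $O(\vx_1)$ and $O(\vx_2)$ are dominant, hence generically submersive. For almost all $(\vx_1,\vx_2)$, both $\Omega_1+\Omega_2$ and $\Omega_1$ vanish on $O(\vx_1,\vx_2)$. So $\Omega_2$ vanishes on $O(\vx_2)$.
\end{proof}

\begin{lemma}\label{lem:forms}
Let $V$ have property \textup{(I)}. For almost every $\vx_0$ there is a smooth Zariski open subset $U\ni\vx_0$ of $O(\vx_0)$, invariant under the flow, which carries closed regular $1$-forms whose common kernel at each point is the line $\C X$.
\end{lemma}

\begin{proof}
Let $F=(F_1,\dots,F_s)$, with $F_1=H$, be a transcendence basis of the field of rational first integrals. First we recall why $O(\vx)$ coincides near $\vx$ with a level of $F$, for almost every $\vx$; compare \cite{B}.

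The polynomials of degree at most $e$ which vanish on $O(\vx)$ form the space $I_e(\vx)$ defined by $(X^jf)(\vx)=0$, $j\geq0$. On the Zariski open set where its dimension is minimal, $I_e$ is a morphism to a Grassmannian, constant on trajectories. Its coordinates are algebraic over $\C(F)$, so it is locally constant on regular levels of $F$. Hence, for $\vx$ outside countably many hypersurfaces, the germ of the level of $F$ at $\vx$ lies in $O(\vx)$. The opposite inclusion is clear. By (I) and continuity, all regular levels of $F$ are isotropic.

Choose rational vector fields $v_j$, regular at $\vx_0$, with $v_jF_i=\delta_{ij}$. Let $\eta_j$ be the restriction of $\Omega(v_j,\cdot)$ to $O=O(\vx_0)$. The flow of $v_j$ permutes isotropic levels, so the Lie derivative of $\Omega$ along $v_j$ vanishes on $O$. Therefore $\eta_j$ is closed. Moreover, $\eta_j(X)=\pm\delta_{1j}$. A vector tangent to $O$ at $\vx_0$ and killed by all $\eta_j$ is $\Omega$-orthogonal to the whole space, so it is zero. Thus the common kernel of $\eta_2,\dots,\eta_s$ at $\vx_0$ is $\C X$.

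Let $U$ consist of the smooth points of $O$ where $X\neq0$ and these forms are regular with common kernel $\C X$. The flow preserves the forms, hence it preserves $U$.
\end{proof}

We call a rational $1$-form on an irreducible variety \emph{angular} if, on some smooth projective model, it is locally equal to
\begin{equation}\label{eq:ang}
\rmd g_0+\rmi\sum_jc_j\frac{\rmd g_j}{g_j},\qquad c_j\in\R,
\end{equation}
with holomorphic $g_0,g_j$. Angular forms make a real vector space, which contains $\rmi\,\rmd g/g$ for each non-zero rational function $g$. By passing to a dominating model one obtains the following properties.
\begin{itemize}
\item The pull-back of an angular form by a dominant rational map is angular.
\item Along a prime divisor $E$ of a normal model, an angular form $\alpha$ has at most a logarithmic pole, with residue in $\rmi\R$. So $\alpha(D)$ has no pole along $E$ if $D$ is a regular vector field tangent to $E$.
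\item If this residue vanishes, then $\alpha|_E$ is angular.
\end{itemize}

Let $U$ be smooth and quasi-projective, and let $Y$ be a smooth projective compactification whose boundary $\Delta$ has normal crossings. By \cite{D}, global logarithmic $1$-forms on $(Y,\Delta)$ are closed, and together with the conjugates of holomorphic $1$-forms on $Y$ they span $H^1(U,\C)$. Write a real class as $[\alpha'+\overline{\alpha''}]$ accordingly. It equals $[\re(\alpha'+\alpha'')]$, and the residues of $\alpha'$ are imaginary. Thus \emph{each class in $H^1(U,\R)$ is represented by the real part of an angular form regular on $U$}.

\begin{lemma}\label{lem:imag}
Let $\pi\colon Z\to M$ be a finite morphism from a normal irreducible variety to a smooth one. Let $D$ be a regular vector field on $M$ which lifts to a regular field on $Z$. Let $z\in Z$. Assume that $D$ vanishes at $\pi(z)$ and that its linear part there has real eigenvalues. If $\alpha$ is an angular form on $Z$ and $\alpha(D)$ is regular at $z$, then $\alpha(D)(z)\in\rmi\R$.
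\end{lemma}

\begin{proof}
We use induction on $\dim Z$. The case of a point is trivial. Let $\mathfrak m$ be the ideal of $\pi(z)$. Blow up $\mathfrak m\mathscr O_Z$, normalise, and take a prime divisor $E$ lying over $z$. It is finite over the projective space $\mathbb P(T_{\pi(z)}M)$. The local flow of $D$ lifts and preserves $E$.

Let $e>0$ be the smallest order along $E$ of an element of $\mathfrak m$. The elements of order greater than $e$ form a $D$-invariant subspace containing $\mathfrak m^2$. An eigenvector of $D$ in the quotient gives a function $g$ of order $e$ such that $Dg/g$ equals a real constant $\mu$ on $E$.

Let $c\in\rmi\R$ be the residue of $\alpha$ along $E$. The form $\beta=(\alpha-\frac ce\,\rmd g/g)|_E$ is angular, and $\beta(D)$ is the constant $\alpha(D)(z)-c\mu/e$.

On the projective space, $D$ is induced by a linear field with real eigenvalues. Its real trajectories converge, so it has a zero on the image of $E$. The eigenvalues at this zero are differences of real numbers. The induction hypothesis, applied to the normalisation of $E$, gives $\beta(D)\in\rmi\R$.
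\end{proof}

Finally, \emph{definable} will mean definable in the structure $\R_{\mathrm{an},\exp}$, generated by restricted analytic functions and the real exponential. This structure is o-minimal \cite{DMM}. We use three consequences of o-minimality \cite{vdD}. The number of connected components is bounded in each definable family of sets. Each point in the closure of a definable set is the limit of a definable $C^1$ path in that set. Each bounded definable path has a limit.

\subsection{Proofs}

\subsubsection{Proof of Theorem~\ref{thm:A}}

By Theorem~\ref{thm:MR} it is enough to prove the following.

\begin{proposition}\label{prop:A}
Let $V$ be generic and have property \textup{(I)}. If all eigenvalues at its Darboux points are real and non-negative, then $V$ has a principal Darboux point.
\end{proposition}

Suppose that there is none. Choose $\vx_0\notin\scN$ with $H(\vx_0)\neq0$ to which Lemma~\ref{lem:forms} applies, and put $O=O(\vx_0)$.

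Let $\widetilde U\to U$ be the covering with group $H_1(U,\Z)/\text{torsion}=\Z^N$. Primitives of the forms from Lemma~\ref{lem:forms} define a holomorphic map $\tau$ on $\widetilde U$, of constant rank $\dim U-1$. Let $L$ be the connected component of a fibre of $\tau$ through a point over $\vx_0$. It is a closed smooth complex curve in $\widetilde U$, lying over the trajectory of $\vx_0$.

Choose angular forms $\alpha_1,\dots,\alpha_N$, regular on $U$, whose real parts are dual to the basis of $\Z^N$. The functions $\re\int\alpha_j$ define a \emph{height}
\[
h\colon\widetilde U\to\R^N,\qquad h(\gamma \tilde\vx)=h(\tilde\vx)+\gamma\quad\text{for }\gamma\in\Z^N .
\]

Cover a normal crossing compactification $(Y,\Delta)$ of $U$ by finitely many small coordinate polydiscs, and cut their punctured factors into overlapping sectors. This gives a finite covering of $U$ by simply connected definable open sets $T_\nu$. Fix a lift $\widetilde T_\nu$ of each of them. We call the sets $\gamma\widetilde T_\nu$ \emph{cells}.

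On a polydisc, a closed meromorphic form with poles on $\Delta$ has a primitive which is a meromorphic function plus a linear combination of logarithms of the coordinates. Hence $\tau$ and $h$, restricted to $\widetilde T_\nu$, give definable functions $\tau_\nu$ and $h_\nu$ on $T_\nu$. On the other cells they differ from these by constants. By \eqref{eq:ang}, each $h_\nu$ is bounded.

To measure areas, put
\[
\Phi=(q_1^k,\dots,q_n^k,p_1^2,\dots,p_n^2),\qquad \|\vx\|=|\Phi|^{1/(2k)},\qquad
\theta=\sum_i\frac{|\Phi_i|^2}{|\Phi|^2}\,\rmd\arg\Phi_i .
\]
The form $\theta$ is smooth outside the origin. Its differential $\sigma=\rmd\theta$ is a positive multiple of the pull-back of the Fubini--Study form by $[\Phi]$. So $\sigma$ is $\C^\star$-invariant and non-negative on complex curves. By area we mean the integral of $\sigma$.

\begin{lemma}\label{lem:proper}
The sets $L_R=L\cap\{|h|\leq R\}$ are compact.
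\end{lemma}

\begin{proof}
The set $L_R$ meets finitely many cells. The intersection of $L$ with a cell is a union of components of a fibre of $\tau_\nu$, so it is definable. If $L_R$ is not compact, there is therefore a definable path $\vx(s)$ in the trajectory of $\vx_0$ which tends to $\Delta$.

Suppose that it has a limit in $\C^{2n}$. This limit is not the origin, as $H\neq0$. A flow box shows that it lies on the same trajectory, hence in $U$, which is impossible. So $\|\vx(s)\|\to\infty$, and $\|\vx(s)\|^{-1}\cdot\vx(s)$ tends to a point $\xi_\infty\neq0$ with $H(\xi_\infty)=0$.

If $X$ and $\scE$ were independent at $\xi_\infty$, they would define a two-dimensional foliation near it. The rescaled path would end in the plaque through $\xi_\infty$. But $H$ vanishes on this plaque and not on the path. Hence $\xi_\infty$ lies on the orbit of a balance $\zeta$.

We can now write $\vx(s)=\varepsilon(s)^{-1}\cdot\xi(s)$, with $\xi(s)\to\zeta$ in $S_\zeta$ and $\varepsilon(s)\to0$. This path follows a solution of \eqref{eq:blow} in the complex time $-\log\varepsilon(s)$. By definability, $\arg\varepsilon(s)$ converges. Moving $\xi(s)$ by the flow of $D$ for an imaginary time which tends to zero, we make $\arg\varepsilon$ constant. We obtain a real half-trajectory of $D$ which converges to $\zeta$. Thus $\vx_0\in\scN$, a contradiction.
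\end{proof}

\begin{lemma}\label{lem:disc}
There are constants $c_0,C_0>0$ with the following property. For each $\tilde\vx\in L$, the curve $L$ contains an embedded disc of area at least $c_0$ on which $|h-h(\tilde\vx)|\leq C_0$.
\end{lemma}

\begin{proof}
Put $\rho(\xi,\varepsilon)=\varepsilon^{-1}\cdot\xi$. Let $Z$ be the normalisation of the closure of $\rho^{-1}(O)\simeq O\times\C^\star$ in $\C^{2n+1}$. The field $X$, acting on $\xi$, lifts to $Z$. So does $\widehat\scE=\scE+\varepsilon\partial_\varepsilon$, which is tangent to the fibres of $\rho$. Consider the functions
\[
f_j=(\rho^*\alpha_j)(X)=(\rho^*\alpha_j)(X-\widehat\scE)=\varepsilon^{k-2}\,\alpha_j(X)\circ\rho .
\]
The form $\rho^*\alpha_j$ is angular. Its poles lie in the complement of $\rho^{-1}(U)$, which is $X$-invariant. So $f_j$ has no poles in codimension one, and is regular on $Z$. In particular it is bounded over compact subsets of $\C^{2n+1}$. Since $H$ is a non-zero constant on $U$, the number $\varepsilon=\|\vx\|^{-1}$ is bounded there, and we obtain
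\begin{equation}\label{eq:lip}
|\alpha_j(X)|\leq C\|\vx\|^{k-2}\quad\text{on }U .
\end{equation}

Take small open balls $B_\zeta\subset S_\zeta$ centred at the balances. Let $\mathscr T\subset\C^{2n}\setminus\{0\}$ be the union of the sets $\C^\star\cdot\partial B_\zeta$ and of the complement of $\bigcup_\zeta\C^\star\cdot B_\zeta$. This set is compact modulo $\C^\star$, and $X$, $\scE$ are independent on it. The fibres of $[\Phi]$ are finite unions of $\C^\star$-orbits, so $[\Phi]$ is non-constant on each trajectory through $\mathscr T$. By compactness and scaling there are $\delta,c_0>0$ such that the solution starting at $\vx\in\mathscr T$ embeds the disc $|t|<\delta\|\vx\|^{2-k}$, with area at least $c_0$. If $\vx\in U$, then by \eqref{eq:lip} the height has uniformly bounded oscillation on this disc.

It remains to join a point $\vx=\varepsilon^{-1}\cdot\xi\in U$, with $\xi\in B_\zeta$, to $\mathscr T$ along its trajectory, with a bounded change of height. Follow \eqref{eq:blow} backwards in real time. Then $|H(\xi)|$ grows exponentially, so $\xi$ reaches $\partial B_\zeta$. Parametrise this segment by $s\in[0,T]$, in the forward direction. The length $T$ is not bounded uniformly. However, $\zeta$ is hyperbolic and $B_\zeta$ is small, so we have the standard estimate
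\begin{equation}\label{eq:hyp}
|\xi(s)-\zeta|\leq C\bigl(e^{-cs}+e^{-c(T-s)}\bigr),
\end{equation}
with positive constants independent of the segment. Also $|\varepsilon|^{2k}\leq C|\xi-\zeta|$, by \eqref{eq:blow}.

Hence the lift of the segment to $Z$ stays close to one of the finitely many points $z$ lying over $(\zeta,0)$. A power of $f_j-f_j(z)$ belongs to the ideal generated at $z$ by $\xi-\zeta$ and $\varepsilon$. Therefore, for some $\delta'>0$,
\[
\frac{\rmd h_j}{\rmd s}=\re\frac{2f_j}{\ell(p)}=\re f_j(z)+O\bigl(|\xi-\zeta|^{\delta'}\bigr),
\]
where $p$ is the momentum part of $\xi$. By Lemma~\ref{lem:bal} we can apply Lemma~\ref{lem:imag} to the field $X-\widehat\scE$, and it gives $\re f_j(z)=0$. By \eqref{eq:hyp}, the integral of the remainder is bounded independently of $T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
Let $\Lambda$ be the set of $\gamma\in\Z^N$ such that some cell $\gamma\widetilde T_\nu$ meets $L$. Let $m(R)$ be the number of its elements with $|\gamma|\leq R$. Then $\Lambda$ is not empty, and
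\begin{equation}\label{eq:poly}
m(R)\leq(2R+1)^N .
\end{equation}
Fix $C_1>C_0+\max_\nu\sup|h_\nu|$. For each $\gamma\in\Lambda$, Lemma~\ref{lem:disc} gives a disc in $L$ of area at least $c_0$ on which $|h-\gamma|<C_1$. A point of $L$ lies in a bounded number of these discs. Hence, for some $c_1>0$,
\begin{equation}\label{eq:low}
\int_{L_R}\sigma\geq c_1\,m(R-C_1).
\end{equation}

Now let $R>0$ be a regular value of $|h|$ on $L$. By Lemma~\ref{lem:proper} and Stokes' formula,
\[
\int_{L_R}\sigma=\int_{\partial L_R}\theta\leq\sum_i\int_{\partial L_R\cap\{\Phi_i\neq0\}}|\rmd\arg\Phi_i| .
\]
Consider the sets
\[
\{\vx\in T_\nu\ |\ \tau_\nu(\vx)=a,\ \ |h_\nu(\vx)+\gamma|=R,\ \ \Phi_i(\vx)\in w\,\R_{>0}\}.
\]
They form a definable family with parameters $a$, $\gamma\in\R^N$, $R$ and $w$, where $|w|=1$. So they have a uniformly bounded number of isolated points. Thus, on the part of $\partial L_R$ in one cell, the map $\Phi_i/|\Phi_i|$ takes each regular value a bounded number of times. It follows that $\arg\Phi_i$ has uniformly bounded total variation there.

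A cell $\gamma\widetilde T_\nu$ which meets $\partial L_R$ has $R-C_1<|\gamma|<R+C_1$. Therefore
\begin{equation}\label{eq:up}
\int_{L_R}\sigma\leq C_2\bigl(m(R+C_1)-m(R-C_1)\bigr).
\end{equation}
From \eqref{eq:low} and \eqref{eq:up} we get $m(R+C_1)\geq(1+c_1/C_2)\,m(R-C_1)$ for almost all $R>0$. So $m(R)$ grows exponentially, which contradicts \eqref{eq:poly}.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:B}}

The eigenvalue $k-1$ of the symmetric matrix $V''(d)$ is simple. So the generalised eigenspaces give an orthogonal decomposition $\C^n=\C d\oplus E\oplus E'$ into non-degenerate subspaces. Here $E$ corresponds to $\frac{k-1}{2k}$ and $E'$ to $0$. Let $y\in E$ and $z\in E'$. After multiplying $V$ by a constant we have
\begin{equation}\label{eq:V}
V=\tfrac12x^k+\tfrac{k-1}8x^{k-2}\ip yy+x^{k-2}\bigl(\ip{Ny}y+\ip{N'z}z\bigr)+\cdots,
\end{equation}
where $N$, $N'$ are symmetric and nilpotent, and the dots have degree at least three in $(y,z)$.

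\paragraph{The particular solution.}
Consider the punctured Fermat curve and the functions
\[
\Sigma=\{u^k+v^k=2,\ uv\neq0\},\qquad \varphi=uv,\qquad \psi=u^k-1=1-v^k .
\]
Then $(x,p_x)=(\varphi,\psi)$ is the straight line solution of energy $\frac12$, and
\[
\rmd t=-\tfrac2k\varphi^{1-k}\rmd\psi,\qquad \dot u=-\tfrac12v^{k-1},\qquad \dot v=\tfrac12u^{k-1}.
\]
Both $u$ and $v$ solve $\ddot y=-\frac{k-1}4\varphi^{k-2}y$, and $u\dot v-v\dot u=1$. Fix a base point on $\Sigma$ and put $t=0$ there. The formulae
\begin{equation}\label{eq:ab}
y=ua+vb,\qquad p_y=\dot ua+\dot vb,\qquad z=f+te,\qquad p_z=e
\end{equation}
define canonical variables $a,b\in E$ and $f,e\in E'$.

Put $\omega_{\mu,\nu}=u^{-\mu}v^{-\nu}\rmd\psi$. This is an eigenform for the group which multiplies $u$ and $v$ by $k$-th roots of unity. Its character corresponds to $(\mu,\nu)$ modulo $k$.

\begin{lemma}\label{lem:per}
Let $\mu,\nu<k$ be integers not divisible by $k$. There is a cycle on $\Sigma$ with complex coefficients on which $\omega_{\mu,\nu}$ has period $1$, and all eigenforms with other characters have period $0$.
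\end{lemma}

We call such a cycle \emph{dual} to $\omega_{\mu,\nu}$.

\begin{proof}
Cohomology splits according to characters, so it is enough to show that the form is not exact. Otherwise it has a primitive with the same character. The form is regular at the points with $uv=0$, and so is the primitive. The character forces the primitive to vanish at these points. This is impossible, because
\[
\int_{-1}^1(1+\psi)^{-\mu/k}(1-\psi)^{-\nu/k}\,\rmd\psi>0 .\qedhere
\]
\end{proof}

\paragraph{Holonomy.}
Solve $H=\frac12$, $p_x=\psi$ for $x$. We get a power series $x=\chi=\varphi+\cdots$ in $(y,z,p_y,p_z)$, with coefficients regular on $\Sigma$. With $\psi$ as the independent variable, the motion on the energy level is Hamiltonian with Hamilton function $\chi$. Continuation of solutions along a loop $\gamma$ in $\Sigma$ defines a germ $g_\gamma$ of a symplectic map.

The linearised equations are block triangular. Their diagonal blocks have the solutions $u,v$ or $1,t$. So the linear part of $g_\gamma$ is unipotent. Hence $\log g_\gamma$ is a formal Hamiltonian vector field. Let $M_\gamma$ be its Hamiltonian, without constant term. The next lemma is the case of the theorem of \cite{MRS} that we need.

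\begin{lemma}\label{lem:comm}
If a potential of the form \eqref{eq:V} is integrable, then $\{M_\gamma,M_{\gamma'}\}=0$ for all loops $\gamma,\gamma'$. In particular, the maps $g_\gamma$ commute.
\end{lemma}

\begin{proof}
The rational first integrals $F_2,\dots,F_n$ remain independent on a general energy level. By scaling we may assume this for the level $\frac12$. On the section $p_x=\text{const}$ they induce $n-1$ independent commuting meromorphic germs, invariant under $g_\gamma$.

The Taylor coefficients of $\exp(s\log g_\gamma)$ are polynomials in $s$. So invariance for integer $s$ implies invariance for all $s$, and $\{M_\gamma,F_j\}=0$. Over the field of fractions of formal series, the Hamiltonian fields of all $M_\gamma$ therefore lie in the Lagrangian subspace $\bigcap_j\ker\rmd F_j$.
\end{proof}

\paragraph{Gradings.}
A \emph{grading} of $E$ is a decomposition $E=\bigoplus_{s\in\R}E_s$ with $\ip{E_s}{E_{s'}}=0$ for $s+s'\neq0$. For $\epsilon\in E_s$ we give the weight $1+s$ to the products of $\epsilon$ with $y$, $p_y$, $a$ and $b$. We do the same for $E'$. The variable $x$ and the functions on $\Sigma$ have weight $0$. Then $\ip yy$ and $\ip{p_y}{p_y}$ have weight $2$, and the Poisson bracket lowers weights by $2$. An inequality for the weight of a series refers to all its monomials.

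There are gradings for which all terms of \eqref{eq:V}, except the first two, have weight greater than $2$. Indeed, if $N\neq0$, take a non-zero $\epsilon\in\ker N\cap\operatorname{im}N$. It is isotropic, and $\ip{Ny}y$ is a polynomial in the products of $y$ with vectors from $\epsilon^\perp$. Grade $\epsilon^\perp/\C\epsilon$ by induction, give $\epsilon$ a large positive degree, and give an isotropic dual vector the opposite degree. Treat $N'$ in the same way. Finally, multiply all degrees by a small positive number, so that terms of order at least three keep weight greater than $2$.

Suppose that a grading has this property for two potentials $V$ and $V^0$ of the form \eqref{eq:V}. Let $R\neq0$ be the part of lowest weight $w>2$ of $V-V^0$. Implicit differentiation shows that the part of lowest weight of $(\chi-\chi^0)\,\rmd\psi$ is $R(\varphi,y,z)\,\rmd t$. Put
\[
S_\gamma=\int_\gamma R(\varphi,ua+vb,f+te)\,\rmd t .
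\]
The change \eqref{eq:ab} removes the part of weight $2$ from $\chi$ and $\chi^0$. In the new variables the evolution operator is a series of iterated integrals of derivations which strictly raise weights. This series is finite on each space of jets. Hence, if $E'=0$ or $\int_\gamma\rmd t=0$, then for each polynomial $F$ of pure weight $w'$ we have
\begin{equation}\label{eq:mel}
F\circ g_\gamma-F\circ g^0_\gamma=\{F,S_\gamma\}+(\text{weight}>w'+w-2).
\end{equation}

\begin{lemma}\label{lem:split}
We have $V(x,y,z)=V(x,y,0)+W(z)$, where $W(z)=V(0,0,z)$.
\end{lemma}

\begin{proof}
Let $V^0$ be the right-hand side, and suppose that $V\neq V^0$. Every monomial of $R$ has degree $l$ in $z$ with $1\leq l\leq k-1$.

Let $\gamma$ be the commutator of two loops $\gamma_1,\gamma_2$. Then $g_\gamma$ is the identity, by Lemma~\ref{lem:comm}. The map $g^0_\gamma$ preserves the function $\frac12\ip ee+W(f)$ and the subspace $f=e=0$. By \eqref{eq:mel}, the first fact gives $\ip e{\nabla_f}S_\gamma=0$. The second shows that $S_\gamma$ has no terms linear in $(f,e)$.

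The part of $S_\gamma$ of degree one in $e$ is $\ip e{\nabla_f}J$, where
\[
J=\int_\gamma t\,R(\varphi,ua+vb,f)\,\rmd t .
\]
So $\ip e{\nabla_f}^2J=0$, and $J$ has no terms of degree $0$ or $1$ in $f$. Thus $J=0$. For a holomorphic form $\omega$ on $\Sigma$,
\[
\int_\gamma t\,\omega=\pm\Bigl(\int_{\gamma_1}\rmd t\int_{\gamma_2}\omega-\int_{\gamma_2}\rmd t\int_{\gamma_1}\omega\Bigr).
\]
The form $\rmd t=-\frac2k\omega_{k-1,k-1}$ is not exact. Hence each coefficient of the polynomial $R(\varphi,ua+vb,f)\,\rmd t$ in $(a,b,f)$ is cohomologous to a multiple of $\omega_{k-1,k-1}$.

Take a non-zero component of $R$, of degree $m$ in $y$ and $l$ in $z$. For each $i+j=m$, its part of bidegree $(i,j)$ in $(a,b)$ is non-zero, as one sees by putting $b=a$. This part is multiplied by the form $\omega_{l-1+j,\,l-1+i}$. If $l\geq2$, choose any $i,j$. If $l=1$, then $m\geq2$ by \eqref{eq:V}, and we choose $i,j\geq1$. In both cases the two indices lie between $1$ and $k-1$. They are not both equal to $k-1$, since $l<k$ and $l+i+j\leq k$. This contradicts Lemma~\ref{lem:per}.
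\end{proof}

We now restrict the system to the invariant subspace $z=p_z=0$. The conclusion of Lemma~\ref{lem:comm} remains valid there. From now on $E'=0$, $E\neq0$ and $V^0=\frac12P_k(x,y)$. We have to show that $V=V^0$.

\begin{lemma}\label{lem:quart}
For $V^0$ we have
\[
M^0_\gamma=\frac{k-2}{8k^2}\,Q\int_\gamma\omega_{1,1}+(\text{weight}>4),\qquad Q=k\ip aa\ip bb+2\ip ab^2 .
\]
\end{lemma}

\begin{proof}
The series $\chi^0$ is invariant under the orthogonal group of $E$, so its weights are the ordinary degrees. It has no cubic terms. Hence the quartic part of $M^0_\gamma$ is the integral of the quartic part of $\chi^0\rmd\psi$.

Write $\chi^0=\varphi(1+\chi_2+\chi_4+\cdots)$, and put $Y=\ip yy\varphi^{-2}$, $\Pi=4\ip{p_y}{p_y}\varphi^{-k}$. The equation $P_k(\chi^0,y)+\ip{p_y}{p_y}=\varphi^k$ gives $4k\chi_2=-(k-1)Y-\Pi$ and
\[
k\chi_4+\tfrac{k(k-1)}2\chi_2^2+\tfrac{(k-1)(k-2)}4\chi_2Y+\tfrac{(k-2)(k-3)}{32}Y^2=0 .
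\]
Hence $-32k^2\chi_4=(k-1)(Y+\Pi)^2-2(k-2)Y^2$. With $A=\ip aa$, $B=\ip bb$ and $C=\ip ab$, we have
\[
Y=\frac A{v^2}+\frac{2C}{uv}+\frac B{u^2},\qquad Y+\Pi=\frac{2A}{u^kv^2}+\frac{2B}{u^2v^k}.
\]
So the coefficients of $-16k^2\varphi\chi_4\,\rmd\psi$ are
\begin{align*}
A^2&:\ 2(k-1)\omega_{2k-1,3}-(k-2)\omega_{-1,3}, & AC&:\ -4(k-2)\omega_{0,2},\\
AB&:\ 4(k-1)\omega_{k+1,k+1}-2(k-2)\omega_{1,1}, & C^2&:\ -4(k-2)\omega_{1,1},
\end{align*}
and symmetrically for $B^2$ and $BC$.

Let $\sim$ denote equality modulo exact forms. Differentiating $u^{k-\mu}v^{k-\nu}$ we get
\[
2(k-\mu)\,\omega_{\mu,\nu}\sim(2k-\mu-\nu)\,\omega_{\mu-k,\nu},
\]
and the same relation for the second index. In particular,
\[
2(k-1)\omega_{2k-1,3}\sim2\omega_{k-1,3}\sim(k-2)\omega_{-1,3},\qquad
\omega_{k+1,k+1}\sim\omega_{1,k+1}\sim-\tfrac{k-2}2\omega_{1,1}.
\]
Also $\omega_{0,2}=-kv^{k-3}\rmd v$ is exact. Therefore $-16k^2\varphi\chi_4\,\rmd\psi\sim-2(k-2)Q\,\omega_{1,1}$.
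\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:B}]
Suppose that $V\neq V^0$. Take any grading for which the lowest weight $w$ of $V-V^0$ exceeds $2$, and write $R=\sum_{m=2}^kx^{k-m}U_m(y)$. Then
\begin{equation}\label{eq:S}
S_\gamma=-\frac2k\sum_{m=2}^k\ \sum_{i+j=m}U_m^{ij}(a,b)\int_\gamma\omega_{j-1,\,i-1},
\end{equation}
where $U^{ij}_m$ is the part of $U_m(a+b)$ of bidegree $(i,j)$. Taking logarithms in \eqref{eq:mel}, we find
\[
\delta M_\gamma:=M_\gamma-M^0_\gamma=S_\gamma+(\text{weight}>w).
\]
Extend these quantities linearly to complex combinations of loops. By Lemma~\ref{lem:par}, Lemma~\ref{lem:comm} applies also to $V^0$. Hence
\begin{equation}\label{eq:key}
\{M^0_\gamma,\delta M_{\gamma'}\}+\{\delta M_\gamma,M^0_{\gamma'}\}+\{\delta M_\gamma,\delta M_{\gamma'}\}=0 .
\end{equation}

For $2\leq m\leq k$, let $\gamma_m$ and $\gamma'_m$ be dual to $\omega_{-1,m-1}$ and $\omega_{m-1,-1}$, respectively. The form $\omega_{1,1}$ has period zero on these cycles. For $m<k$, formula \eqref{eq:S} gives
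\[
S_{\gamma_m}=-\tfrac2kU_m(a),\qquad S_{\gamma'_m}=-\tfrac2kU_m(b).
\]
For $m=k$ one has to add a multiple of $U_k(b)$ to the first expression, and a multiple of $U_k(a)$ to the second.

\emph{The case $w>4$ is impossible.} Take $\gamma$ dual to $\omega_{1,1}$, and $\gamma'=\gamma_m$. Since $2w-2>w+2$, the part of weight $w+2$ of \eqref{eq:key} gives $\{Q,S_{\gamma_m}\}=0$. The bracket with $Q$ raises bidegrees by $(1,1)$, so $\{Q,U_m(a)\}=0$ also when $m=k$. Explicitly,
\[
\bigl\langle\nabla U_m(a),\ 2k\ip aa\,b+4\ip ab\,a\bigr\rangle=0 .
\]
For $b=a$ this reads $(2k+4)m\ip aaU_m(a)=0$. So all $U_m$ vanish, while $R\neq0$.

Thus $w\leq4$ for all gradings. Each grading is diagonal in a basis $\epsilon_1,\dots,\epsilon_r$ with $\ip{\epsilon_i}{\epsilon_j}=\delta_{i+j,r+1}$. In such a basis, $w$ is the minimum of finitely many affine functions of the degrees $s_i=-s_{r+1-i}$. These functions depend only on the set of monomials which occur in $V-V^0$, and there are finitely many such sets. So $w$ attains its maximum. We fix a grading which realises it; then $2<w\leq4$.

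\emph{The maximal weight can be increased.} Take $\gamma=\gamma_m$ with $m<k$, and $\gamma'=\gamma'_{m'}$. By Lemma~\ref{lem:quart}, the first two terms of \eqref{eq:key} have weight greater than $w+2\geq2w-2$. Hence $\{S_\gamma,S_{\gamma'}\}=0$, that is,
\[
\ip{\nabla U_m(a)}{\nabla U_{m'}(b)}=0\qquad\text{for }m<k,\ m'\leq k .
\]
So the values of $\nabla U_m$, $m<k$, span a graded isotropic subspace $I$, and $\nabla U_k$ takes values in $I^\perp$. Choose a graded isotropic subspace $I^*$ dual to $I$. Define a second grading $s'$, equal to $1$ on $I$, to $-1$ on $I^*$, and to $0$ on $(I\oplus I^*)^\perp$. The polynomials $U_m$ with $m<k$ have $s'$-degree $m$. All monomials of $U_k$ have $s'$-degree at least $0$.

Replace the grading $s$ by $(1-\delta/k)s+\delta s'$, with small $\delta>0$. A monomial of $U_m$ has $s$-degree $w-m$. For $m<k$ its weight increases by $\delta m-\delta(w-m)/k>0$. For $m=k$ its weight increases by at least $\delta(k-w)/k$, which is positive because $k\geq5$. The other monomials of $V-V^0$ had weight greater than $w$, and this remains true for small $\delta$. We have contradicted the maximality of $w$. Hence $V=V^0$.
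\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:C}}

By Lemma~\ref{lem:par} and the remarks after it, the potentials \eqref{eq:class} are generic and integrable, and their eigenvalues belong to the stated set. The values $0$ and $k-1$ occur for $m=0$, and the other two for $m=1$.

Conversely, let $V$ be generic and integrable. Suppose that we have already written $V=V_1\oplus W$, where $V_1$ has the form \eqref{eq:class}. At the start $V_1$ is absent. The potential $W$ is generic. If it depends on one variable, it is a non-zero monomial and we are done.

Otherwise, $W$ has property (I) by Lemma~\ref{lem:sum}. Each Darboux point of $W$ is also a Darboux point of $V$, with the same eigenvalues and some additional zeros. So these eigenvalues belong to $\scM_k$. By Proposition~\ref{prop:A}, $W$ has a principal Darboux point $d$. It is principal for $V$ as well. Since $k\geq6$, its non-trivial eigenvalues belong to $\{0,\frac{k-1}{2k}\}$.

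Apply Theorem~\ref{thm:B} to $V$ and $d$. The space of the variables $(x,y)$ is the sum of the generalised eigenspaces with non-zero eigenvalues, so it lies in the space of $W$. Restricting to this space, we get $W=cP_k(x,y)\oplus W_1$. The summand $cP_k$ is generic, so $y$ has at most one component, by Lemma~\ref{lem:par}. We add this summand to $V_1$ and repeat the argument with $W_1$. \qed

\subsection{Discussion}

For $k\geq6$, every generic integrable potential has a complete set of commuting first integrals quadratic in the momenta. The collection of eigenvalues at all Darboux points, called the spectrum of $V$ in \cite{P1}, depends only on the number $m$ in \eqref{eq:class}. So exactly $[n/2]+1$ spectra are realised. The universal relations do have other admissible solutions, for example for $n=2$ and $k=14,17,19$, see \cite{P0}. None of them belongs to an integrable potential.

It was observed in \cite{P1}, for $n=k=3$, that continuous families of integrable potentials appeared only among sums. The same paper asks whether the complex integrable potentials have real forms. For generic potentials of degree $k\geq6$, Theorem~\ref{thm:C} shows that the only continuous parameters are the coefficients of the summands, and that each summand is a multiple of a real potential.

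At a principal Darboux point all eigenvalues of system \eqref{eq:blow} are negative. Hence an open set of solutions goes to infinity along its balance. For algebraically completely integrable systems, the existence of such principal balances follows from the compactification of the Liouville tori to Abelian varieties \cite{AMV}. Theorem~\ref{thm:A} obtains it from Liouville integrability alone. In agreement with it, each of the ten spectra listed in \cite{P1} for $n=k=3$ contains a pair of eigenvalues which are both smaller than $1$.

\section{Final remarks}

The classification does not extend to $k=3,4$. For $k=3$ there are the non-separable potentials found in \cite{P1}. For $k=4$ there is the integrable potential $8x^4+6x^2y^2+y^4$, see \cite{NY}. It has the eigenvalue $\frac38$ at $y=0$, so the bound $k\geq5$ in Theorem~\ref{thm:B} is sharp.

The degree $k=5$ is not settled here. Apart from $0$ and $\frac25$, the elements of $\scM_5$ smaller than $1$ are
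\[
\tfrac{19}{360},\qquad\tfrac7{40},\qquad\tfrac{27}{40},\qquad\tfrac{319}{360}.
\]
Our proof shows that a generic integrable quintic either has the form \eqref{eq:class}, or has a principal Darboux point with one of these four eigenvalues.

We also do not classify non-generic potentials. Theorem~\ref{thm:B} applies to them, but the proof of Theorem~\ref{thm:A} uses both parts of the genericity assumption. The absence of improper Darboux points makes $X$ non-zero outside the origin, and simplicity gives the estimate \eqref{eq:hyp}.

\end{document}
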